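# A Short Proof of the Kuchibhotla–Patra Bound for Least Squares with Heavy-Tailed Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchibhotla and Patra gave a finite sample tail bound for the nonparametric least squares estimator when the errors depend on the covariates and have finitely many moments. Their proof rests on the bracketing maximal inequality and on Talagrand's inequality. We give a short, self-contained proof that uses neither. We chain along decreasing upper brackets, so that every link is nonpositive and is controlled by its second moment alone. The resulting tail bound is slightly stronger than the original. We also recover their two companion theorems, for $L_\infty$-entropy and for VC-type classes.

## 1 Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair $(X,Y)\in\chi\times\mathbb R$. Write $f_0(x):=\mathbb E(Y\mid X=x)$ and $\epsilon:=Y-f_0(X)$. The error $\epsilon$ is conditionally centered, but its law may vary with $X$. Given a class $\mathcal F$ containing $f_0$, a least squares estimator (LSE) is any
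$$\widehat f\in\operatorname*{arg\,min}_{f\in\mathcal F}\sum_{i=1}^n(Y_i-f(X_i))^2 .$$
We are interested in the tail of $\|\widehat f-f_0\|$, where $\|h\|^2:=\mathbb E h^2(X)$.

Suppose the $\zeta$-entropy of $\mathcal F$ is of order $\zeta^{-\alpha}$ with $\alpha<2$. For light-tailed errors, the LSE converges at the rate $n^{-1/(2+\alpha)}$ [14, 17]. Heavy tails were considered in [4, 13]. Han and Wellner [7] showed that roughly $1+2/\alpha$ moments suffice for this rate if $\epsilon$ is independent of $X$, and in [6] they studied the role of the local envelope of $\mathcal F$. Kuchibhotla and Patra [8] removed the independence assumption. Their main result, Theorem 3.1 of [8], bounds the rate and the tail in terms of the bracketing entropy, the local envelope and the number of moments.

The proof in [8] quotes two substantial theorems. One is the bracketing maximal inequality [17, Lemma 3.4.2]. It is proved by the adaptive truncation of Bass [1] and Ossiander [10], which stops each chain at a depth depending on the sample point; see [11, 14, 15] for later treatments. The other is the moment form of Talagrand's inequality [5, Proposition 3.1]. We show that both can be dispensed with. Our proof of the main theorem quotes nothing from empirical process theory.

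### Organization

Section 2 lists the assumptions and explains the idea. Section 3 states the main theorem, Sections 4 and 5 state the companion theorems, and Section 6 concludes. Appendices A–C state the three tools. Proofs are in the supplement, where **Sections S.1–S.4 form the complete proof of the main theorem**.

## 2 Assumptions and contributions

Throughout, $f_0\in\mathcal F$, $0<\Phi:=\sup_{f\in\mathcal F}\|f\|_\infty<\infty$ and $2\le q<\infty$. We write $\|\cdot\|_q$ for the $L_q$-norm of a random variable, and $\|\cdot\|=\|\cdot\|_2$. Let $P$ be the law of $Z=(X,Y)$ and $\mathbb P_n$ the empirical measure. For a class $\mathcal G$ of functions of $Z$, put
$$\Delta_n(\mathcal G):=\sup_{g\in\mathcal G}\,(\mathbb P_ng-Pg)_+,\qquad \Delta_n(\emptyset):=0 .$$
All functions, including brackets and envelopes, are measurable. If $\Delta_n(\mathcal G)$ is not measurable, our bounds hold for a measurable majorant, and probabilities are outer probabilities.

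### 2.1 Assumptions on the errors

We always assume
$$\mathbb E(\epsilon^2\mid X)\le\sigma^2\quad\text{almost surely}.\tag{CVar}$$
Higher moment conditions are stated in the theorems that use them.

### 2.2 Complexity of the class

Let $N_{[\,]}(\zeta,\mathcal F,\|\cdot\|)$ be the least number of brackets $\{f:f^-\le f\le f^+\}$ with $\|f^+-f^-\|\le\zeta$ that cover $\mathcal F$. Let $N(\zeta,\mathcal F,d)$ be the least number of $d$-balls of radius $\zeta$ that cover it. For some $A>0$ and $\alpha\in[0,2)$, Sections 3 and 4 assume, respectively,
$$\log N_{[\,]}(\zeta,\mathcal F,\|\cdot\|)\le A\zeta^{-\alpha}\quad\text{for all }\zeta>0,\tag{$L_2$}$$
$$\log N(\zeta,\mathcal F,\|\cdot\|_\infty)\le A\zeta^{-\alpha}\quad\text{for all }\zeta>0.\tag{$L_\infty$}$$
The classical rate associated with either condition is
$$a_n:=\big(A(\sigma+\Phi)^2/n\big)^{1/(2+\alpha)} .$$

### 2.3 Local structure of the class

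As in [8], the local class and its envelope are
$$\mathcal F_\delta:=\{f-f_0:f\in\mathcal F,\ \|f-f_0\|\le\delta\},\qquad F_\delta(x):=\sup_{h\in\mathcal F_\delta}|h(x)| .$$
Each theorem assumes that some norm of $F_\delta$ is at most a multiple of $\delta^s$, with $s\in[0,1]$.

### 2.4 Our contributions

Least squares requires only an upper bound on $\mathbb P_ng-Pg$, uniformly over a class of functions $g$. We approximate each $g$ from above by a decreasing sequence $u_0\ge u_1\ge\dots\ge g$ built from brackets. The links $u_j-u_{j-1}$ are then nonpositive. An average of independent nonpositive variables has a sub-Gaussian upper tail as soon as second moments are finite, so no link needs truncation. Heavy tails affect only $u_0$, which ranges over a finite set. Table 1 compares the two proofs.

**Table 1.** The two proofs of Theorem 3.1.

| Task | Proof in [8] | Present proof |
|---|---|---|
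| Supremum over an infinite class | Quoted bracketing inequality, which rests on adaptive truncation | One telescoping sum |
| From the mean to the tail | Quoted form of Talagrand's inequality | Not needed, since the sum is bounded in $L_q$ |
| Heavy tails | Truncation inside the peeling, with optimized levels and an auxiliary moment order | One truncation, for a finite class |

Several ingredients are known. Nesting brackets by running minima is standard [14, 15], and a one-sided bracketing inequality appears in [13]. For the one-sided tail of sums of variables of one sign, see Maurer [9]. Our exponential moment bound is in the spirit of Catoni [3]. Step 2 of Section S.1 is the usual proof of Rosenthal's inequality [12] for nonnegative variables. Peeling is classical [17, Theorem 3.2.5]. What we have not found in earlier work is the use of the sign of the links to eliminate adaptive truncation.

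## 3 The rate of the LSE under bracketing $L_2$-entropy

The following result, proved in Section S.4, contains Theorem 3.1 of [8].

**Theorem 3.1.** *Assume (CVar) and $(L_2)$. Suppose that for some $K>0$ and $s\in[0,1]$,*
$$\big\|(|\epsilon|+\Phi)F_\delta(X)\big\|_q\le K\Phi^2\delta^s\quad\text{for all }\delta>0.\tag{1}$$
*Put*
$$\kappa:=q(2-s)+\alpha(q-1),\qquad b_n:=\big(\Phi^{2q}(A/n)^{q-1}\big)^{1/\kappa}.$$
*There is a constant $C$, depending only on $\alpha$ and $q$, such that for all $n\ge1$ and $t>0$,*
$$\mathbb P\big(\|\widehat f-f_0\|\ge t\big)\le C\Big\{(a_n/t)^{q(1+\alpha/2)}+K^q(b_n/t)^{\kappa}\Big\}.\tag{2}$$
*In particular, if $0<r_n\le\min\{a_n^{-1},b_n^{-1}\}$, then for all $D>0$,*
$$\mathbb P\big(r_n\|\widehat f-f_0\|\ge D\big)\le C(1+K^q)\,D^{-q}.\tag{3}$$

**Remark 3.1 (Comparison with [8]).** Since $\kappa=2-qs+(2+\alpha)(q-1)$, the rate in [8, Theorem 3.1] is exactly
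$$r_n=\min\Big\{a_n^{-1},\ \frac{n^{(q-1)/(q(2-s))}}{\Phi^{2/(2-s)}},\ b_n^{-1}\Big\}.$$
The tail bound there is $CD^{-q+\mathbf 1\{s=1\}/10}$. Thus (3) implies that theorem, the range $D<1$ being trivial. It also shows that the middle term of $r_n$ and the loss at $s=1$ can be removed. By (2), the tail exponent exceeds $q$ whenever $\alpha>0$.

**Remark 3.2 (The constant $K$).** In [8], $K$ is written as a generic constant and is not displayed in the conclusion. Some dependence on it is unavoidable. Take $1\le D<\sqrt n$, let $\mathcal F$ consist of the constants $0$, $D/\sqrt n$ and $1$, and let $f_0=0$. Independently of $X$, let $\epsilon=\pm D\sqrt n$ with probability $1/(2nD^2)$ each, and $\epsilon=0$ otherwise. Then $\sigma=\Phi=s=1$, $\alpha=0$, $A=\log 3$ and $r_n\asymp\sqrt n$, and (1) holds for every $q$ with some $K$. With probability at least $1/(2eD^2)$, exactly one error is nonzero and it is positive. In that case $\widehat f=D/\sqrt n$. So for $q\ge3$ the bound cannot hold uniformly in $K$.

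### 3.1 Example: Lipschitz regression

Let $X$ be uniform on $[0,1]$, and let $\mathcal F$ be the class of $1$-Lipschitz functions bounded by $1$. Then $\alpha=1$. Every $h\in\mathcal F-f_0$ satisfies $\|h\|_\infty^3\le16\|h\|^2$, so (1) holds with $s=2/3$ and $q=3$ whenever $\mathbb E|\epsilon|^3<\infty$. Here $a_n\asymp b_n\asymp n^{-1/3}$ and $\kappa=6$. Hence (2) gives $\mathbb P(n^{1/3}\|\widehat f-f_0\|\ge D)\le CD^{-9/2}$, where [8] gives $CD^{-3}$.

## 4 The rate of the LSE under $L_\infty$-entropy

Under $(L_\infty)$ the chain can start at the coarser scale $\|F_\delta\|_\infty$. This gives the next result, proved in Section S.5.

**Theorem 4.1.** *Assume (CVar), $(L_\infty)$ and $\|\epsilon\|_q\le K_q$. Suppose that $\|F_\delta\|_\infty\le K\Phi^{1-s}\delta^s$ for all $\delta>0$. Put*
$$\kappa':=q(2-s)+\alpha s(q-1),\qquad c_n:=\big(\Phi^{\kappa'-\alpha(q-1)}(A/n)^{q-1}\big)^{1/\kappa'},$$
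*and $\Lambda:=(1+K)(1+K_q/\Phi)$. If $0<r_n\le\min\{a_n^{-1},c_n^{-1}\}$, then for all $n\ge1$ and $D>0$,*
$$\mathbb P\big(r_n\|\widehat f-f_0\|\ge D\big)\le C\Lambda^qD^{-q},$$
*where $C$ depends only on $\alpha$ and $q$.*

**Remark 4.1.** The first and third terms of the rate in [8, Theorem 4.1] are $a_n^{-1}$ and $c_n^{-1}$, so that theorem follows. The quantities $K$ and $K_q/\Phi$ are absorbed into constants there; compare Remark 3.2. The proof in [8] is written for $\alpha(1-1/q)<1$. Ours covers the remaining range as well.

## 5 The rate of the LSE for VC-type classes

Here $\alpha,\beta\ge0$ are arbitrary. We assume that for all $\delta>0$, all $\zeta\in(0,1/2]$ and all finitely supported probability measures $Q$,
$$\log N\big(\zeta(\|F_\delta\|_{2,Q}\vee\|F_\delta\|),\ \mathcal F_\delta,\ \|\cdot\|_{2,Q}\big)\le A\zeta^{-\alpha}\log^\beta(1/\zeta),\tag{VC}$$
where $\|\cdot\|_{2,Q}$ is the $L_2(Q)$-norm. This follows from condition (VC$(f_0)$) of [8]. In this section only, we make the usual assumption that the symmetrized suprema are measurable.

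**Theorem 5.1.** *Assume (CVar), (VC) and $\|F_\delta\|\le K\Phi^{1-s}\delta^s$ for all $\delta>0$. Define $r_n$ by*
$$r_n^{2-s}:=\begin{cases}n^{1/2}&\text{if }\alpha<2,\\ n^{1/2}/\log n&\text{if }\alpha=2,\ \beta=0,\ n\ge2,\\ n^{1/\alpha}&\text{if }\alpha>2,\ \beta=0.\end{cases}$$
*Then $\mathbb P(r_n\|\widehat f-f_0\|\ge D)\le CD^{-2(2-s)}$ for all $D>0$, where $C$ depends only on $\sigma,\Phi,A,\alpha,\beta$ and $K$.*

**Remark 5.1.** Theorem 5.1 of [8] has the same rate and the smaller tail exponent $4(2-s)/3$. Our proof, in Section S.6, keeps their conditional Rademacher chaining. The simplification here is only that truncation and Talagrand's inequality are dropped.

## 6 Concluding remarks

The proofs use only that $\widehat f\in\mathcal F$ fits the data at least as well as $f_0$. Proposition B.1 below is not specific to regression. Applied to $\mathcal G$ and $-\mathcal G$, it gives a two-sided bracketing maximal inequality without adaptive truncation. We do not address the question, raised in [8], of whether the rate in Theorem 3.1 is optimal when $qs<2$.

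## Appendix A. A one-sided inequality for finite classes

**Proposition A.1.** *Let $H\ge1$, $w>0$ and $U\ge0$ with $\|U\|_q<\infty$. Suppose $\mathcal G$ has at most $e^H$ elements, each satisfying $g\le U$ and $\|g\|\le w$. Then, with $C_q$ depending only on $q$,*
$$\|\Delta_n(\mathcal G)\|_q\le C_q\Big\{w\,(H/n)^{1/2}+\|U\|_q\,(H/n)^{1-1/q}\Big\}.$$

This is a one-sided $L_q$ version of [8, Proposition B.1], proved by the same kind of truncation. See [2] for sharper two-sided bounds on the mean. The point is that $U$ bounds $g$ only from above, so nonpositive functions are covered with $U=0$.

## Appendix B. Chaining along decreasing brackets

**Proposition B.1.** *Let $w>0$ and $U\ge0$ with $\|U\|_q<\infty$. Suppose every $g\in\mathcal G$ satisfies $g\le U$ and $\|g\|\le w$. For each $j\ge0$, let $H_j\ge1$, and let $\mathcal V_j$ be a set of at most $e^{H_j}$ functions. Suppose that for every $g\in\mathcal G$ and $j\ge0$ there is $v_j\in\mathcal V_j$ with*
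$$g\le v_j\quad\text{and}\quad\|v_j-g\|\le2^{-j}w .$$
*Then*
$$\|\Delta_n(\mathcal G)\|_q\le C_q\Big\{4w\sum_{j\ge0}2^{-j}(H_j/n)^{1/2}+\|U\|_q\,(H_0/n)^{1-1/q}\Big\}.$$

Two-sided bounds of this type can be assembled from [16, Lemma 19.34] and [17, Theorem 2.14.5]. Our contribution is the direct proof.

## Appendix C. Peeling without truncation

For $f\in\mathcal F$ and $\delta>0$, define
$$g_f:=(Y-f_0(X))^2-(Y-f(X))^2,\qquad L:=4(|\epsilon|+\Phi),$$
$$\mathcal S_\delta:=\{f\in\mathcal F:\delta/2<\|f-f_0\|\le\delta\},\qquad\mathcal G_\delta:=\{g_f:f\in\mathcal S_\delta\}.$$

**Lemma C.1.** *Assume (CVar). For $f,f'\in\mathcal F$ and any function $h$ of $X$,*
$$|g_f-g_{f'}|\le L\,|f-f'|,\qquad\|Lh\|\le4(\sigma+\Phi)\|h\|.\tag{4}$$
*Moreover, for every $t>0$,*
$$\mathbb P\big(\|\widehat f-f_0\|\ge t\big)\le\sum_{\delta\in\{t,2t,4t,\dots\}}\big(4\delta^{-2}\|\Delta_n(\mathcal G_\delta)\|_q\big)^q.\tag{5}$$

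## References

1. Bass, R. F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. *Z. Wahrsch. Verw. Gebiete* 70, 591–608.
2. Basu, S. and Kuchibhotla, A. K. (2025). Maximal inequalities for independent random vectors. arXiv:2504.17885.
3. Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48, 1148–1185.
4. Chen, X. and Shen, X. (1998). Sieve extremum estimates for weakly dependent data. *Econometrica* 66, 289–314.
5. Giné, E., Latała, R. and Zinn, J. (2000). Exponential and moment inequalities for U-statistics. In *High Dimensional Probability II*, 13–38. Birkhäuser.
6. Han, Q. and Wellner, J. A. (2018). Robustness of shape-restricted regression estimators: an envelope perspective. arXiv:1805.02542.
7. Han, Q. and Wellner, J. A. (2019). Convergence rates of least squares regression estimators with heavy-tailed errors. *Ann. Statist.* 47, 2286–2319.
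8. Kuchibhotla, A. K. and Patra, R. K. (2022). On least squares estimation under heteroscedastic and heavy-tailed errors. *Ann. Statist.* 50, 277–302. We refer to the version arXiv:1909.02088.
9. Maurer, A. (2003). A bound on the deviation probability for sums of non-negative random variables. *J. Inequal. Pure Appl. Math.* 4, Article 15.
10. Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15, 897–919.
11. Pollard, D. (2002). Maximal inequalities via bracketing with adaptive truncation. *Ann. Inst. H. Poincaré Probab. Statist.* 38, 1039–1052.
12. Rosenthal, H. P. (1970). On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel J. Math.* 8, 273–303.
13. Shen, X. and Wong, W. H. (1994). Convergence rate of sieve estimates. *Ann. Statist.* 22, 580–615.
14. van de Geer, S. (2000). *Empirical Processes in M-Estimation*. Cambridge University Press.
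15. van de Geer, S. and Lederer, J. (2013). The Bernstein–Orlicz norm and deviation inequalities. *Probab. Theory Related Fields* 157, 225–250.
16. van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
17. van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

# Supplement: proofs

In Sections S.4 and S.5, $\lesssim$ hides constants depending only on $\alpha$ and $q$.

## S.1 Proof of Proposition A.1

Fix $B>0$ and put $W:=(U-B)_+$. Since $g\le(g\wedge B)+W$,
$$\Delta_n(\mathcal G)\le T_++\overline W,\qquad\text{where}\quad T:=\max_{g\in\mathcal G}\{\mathbb P_n(g\wedge B)-Pg\},\quad\overline W:=\mathbb P_nW .$$

**Step 1: The part below $B$.** For every real $x$ we have $e^{x\wedge1}\le1+x+x^2$. Taking $x=g/B$ gives
$$Pe^{(g\wedge B)/B}\le\exp(Pg/B+w^2/B^2).$$
Bounding the maximum by a sum and using independence, we get $\mathbb Ee^{\xi}\le1$ for $\xi:=nT/B-H-nw^2/B^2$. Because $x_+^q\le q^qe^x$, it follows that $\|\xi_+\|_q\le q$. Hence
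$$\|T_+\|_q\le w^2/B+(H+q)B/n.\tag{S.1}$$

**Step 2: The part above $B$.** The variable $\overline W-W(Z_1)/n$ lies in $[0,\overline W]$ and is independent of $Z_1$. By symmetry and Jensen's inequality,
$$\|\overline W\|_q^q=\mathbb E\big[W(Z_1)\overline W^{\,q-1}\big]\le2^{q-1}\Big\{n^{1-q}PW^q+PW\cdot\|\overline W\|_q^{q-1}\Big\}.$$
Bound the braces by twice the larger term, and use $W\le U$ and $W\le U^qB^{1-q}$. In either case,
$$\|\overline W\|_q\le2n^{1/q-1}\|U\|_q+2^q\|U\|_q^q\,B^{1-q}.\tag{S.2}$$

Now take $B:=w(n/H)^{1/2}+\|U\|_q(n/H)^{1/q}$ and add (S.1) and (S.2). Since $H\ge1$, the claim follows with $C_q=2^q+q+3$. ∎

## S.2 Proof of Proposition B.1

For $g\in\mathcal G$, choose $v_0,v_1,\dots$ as in the hypothesis and set
$$u_j:=\min\{U,v_0,\dots,v_j\},\qquad d_0:=u_0,\qquad d_j:=u_j-u_{j-1}\quad(j\ge1).$$
Then $g\le u_j\le v_j$, so $\|u_j-g\|\le2^{-j}w$. For $j\ge1$ we also have $g-u_{j-1}\le d_j\le0$. Therefore
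$$d_0\le U,\qquad d_j\le0\quad(j\ge1),\qquad\|d_j\|\le2^{1-j}w\quad(j\ge0).$$
The function $d_j$ is determined by $v_0,\dots,v_j$. As $g$ varies, it thus ranges over a set $\mathcal D_j$ with at most $e^{H_0+\dots+H_j}$ elements.

For every $J$, the inequality $g\le u_J=d_0+\dots+d_J$ gives
$$\mathbb P_ng-Pg\le(\mathbb P_n-P)u_J+P(u_J-g)\le\sum_{j=0}^J\Delta_n(\mathcal D_j)+2^{-J}w .$$
Letting $J\to\infty$, we obtain $\Delta_n(\mathcal G)\le\sum_{j\ge0}\Delta_n(\mathcal D_j)$.

Apply Proposition A.1 to $\mathcal D_0$ with upper bound $U$, and to every other $\mathcal D_j$ with upper bound $0$. By Minkowski's inequality,
$$\|\Delta_n(\mathcal G)\|_q\le C_q\Big\{\frac w{\sqrt n}\sum_{j\ge0}2^{1-j}(H_0+\dots+H_j)^{1/2}+\|U\|_q(H_0/n)^{1-1/q}\Big\}.$$
By subadditivity of the square root, the sum is at most $4\sum_{j\ge0}2^{-j}H_j^{1/2}$. ∎

## S.3 Proof of Lemma C.1

The first bound in (4) follows from $g_f-g_{f'}=(f-f')(2\epsilon+2f_0-f-f')$. The second follows from (CVar) by conditioning on $X$.

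We have $Pg_f=-\|f-f_0\|^2$ because $\mathbb E(\epsilon\mid X)=0$, and $\mathbb P_ng_{\widehat f}\ge0$ because $f_0\in\mathcal F$. Hence $\widehat f\in\mathcal S_\delta$ implies $\Delta_n(\mathcal G_\delta)\ge\delta^2/4$. If $\|\widehat f-f_0\|\ge t$, then $\widehat f$ lies in one of $\mathcal S_t,\mathcal S_{2t},\dots$. A union bound and Markov's inequality give (5). ∎

## S.4 Proof of Theorem 3.1

Fix $\delta$ with $\mathcal S_\delta\ne\emptyset$. No bracket of size $\delta/2$ contains both $f_0$ and a member of $\mathcal S_\delta$. Thus $\log2\le A(\delta/2)^{-\alpha}$, and so $H:=6A\delta^{-\alpha}\ge1$.

We apply Proposition B.1 to $\mathcal G_\delta$ with
$$U:=LF_\delta,\qquad w:=8(\sigma+\Phi)\delta,\qquad H_j:=2^{\alpha j}H .$$
Since $g_{f_0}=0$, (4) gives $g\le U$ and $\|g\|\le w$ for $g\in\mathcal G_\delta$. By (1), $\|U\|_q\le4K\Phi^2\delta^s$.

To construct $\mathcal V_j$, cover $\mathcal F$ by at most $e^{H_j}$ brackets $[f^-,f^+]$ of size $2^{-j}\delta$, each meeting $\mathcal F$. In each bracket pick one $f'\in\mathcal F$, and put
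$$v:=g_{f'}+L(f^+-f^-).$$
For any $f\in\mathcal F$ in that bracket, (4) gives $0\le v-g_f\le2L(f^+-f^-)$, and hence $\|v-g_f\|\le2^{-j}w$.

Because $\alpha<2$, the series $\sum_j2^{-j}2^{\alpha j/2}$ converges. Proposition B.1 therefore yields
$$\frac{\|\Delta_n(\mathcal G_\delta)\|_q}{\delta^2}\lesssim\frac{\sigma+\Phi}{\delta}\Big(\frac{A}{n\delta^{\alpha}}\Big)^{1/2}+\frac{K\Phi^2}{\delta^{2-s}}\Big(\frac{A}{n\delta^{\alpha}}\Big)^{1-1/q}=\Big(\frac{a_n}\delta\Big)^{1+\alpha/2}+K\Big(\frac{b_n}\delta\Big)^{\kappa/q}.$$
Both exponents on the right are at least $1$. Substituting in (5) and summing two geometric series proves (2). For $D\ge1$, taking $t=D/r_n$ gives (3). For $D<1$, (3) is trivial. ∎

## S.5 Proof of Theorem 4.1

We may assume $D\ge1$. By (5), it suffices to prove that
$$\delta^{-2}\|\Delta_n(\mathcal G_\delta)\|_q\lesssim\Lambda\,(a_n\vee c_n)/\delta\tag{S.3}$$
whenever $\delta\ge a_n\vee c_n$ and $\mathcal S_\delta\neq\emptyset$. Fix such a $\delta$, and put
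$$R:=\sup_{f\in\mathcal S_\delta}\|f-f_0\|_\infty,\qquad\eta_k:=2^{-k}R,\qquad H(\eta):=16A\eta^{-\alpha},\qquad w:=8(\sigma+\Phi)\delta .$$
Then $\delta/2<R\le\min\{2\Phi,K\Phi^{1-s}\delta^s\}$. One sup-norm ball of radius $R/3$ cannot cover $\mathcal F$. Hence $\log2\le9AR^{-\alpha}$, and $H(\eta_k)\ge1$ for all $k\ge0$.

**Step 1: The chain.** Let $\pi_0f:=f_0$. For $k\ge1$, a cover of radius $\eta_k/2$ provides a map $\pi_k:\mathcal S_\delta\to\mathcal S_\delta$ that takes at most $e^{H(\eta_k)/2}$ values and satisfies $\|f-\pi_kf\|_\infty\le\eta_k$. Let $m\ge0$ be the first index with $\eta_m\le\delta$, so that $\eta_m>\delta/2$. Write
$$g_f=\sum_{k=1}^m(g_{\pi_kf}-g_{\pi_{k-1}f})+(g_f-g_{\pi_mf}).$$

By (4), the $k$th link is at most $3\eta_kL$ and has $L_2$-norm at most $w$. It ranges over at most $e^{H(\eta_k)}$ functions, so Proposition A.1 applies.

The last term is at most $\eta_mL$ and has $L_2$-norm at most $w$. Proposition B.1 applies to it with $H_j=H(\eta_{m+j})$ and
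$$v_j:=g_{\pi_{m+j}f}-g_{\pi_mf}+\eta_{m+j}L,$$
because $0\le v_j-(g_f-g_{\pi_mf})\le2\eta_{m+j}L$. With $\theta:=1-\alpha(1-1/q)$, we conclude that
$$\|\Delta_n(\mathcal G_\delta)\|_q\lesssim w\sum_{k=0}^m\Big(\frac{H(\eta_k)}n\Big)^{1/2}+(K_q+\Phi)\Big(\frac An\Big)^{1-1/q}\sum_{k=0}^m\eta_k^\theta=:\mathbf I+\mathbf{II}.$$
If $\alpha=0$, then $\mathcal F$ has at most $e^A$ elements. In that case we instead apply Proposition A.1 directly to $\mathcal G_\delta$ with $U=RL$. This gives the same bound with only the terms $k=0$.

**Step 2: The sums.** The sum in $\mathbf I$ is geometric if $\alpha>0$ and has one term if $\alpha=0$. Thus $\mathbf I\lesssim\delta^2(a_n/\delta)^{1+\alpha/2}$.

If $\theta>0$, then $\sum_k\eta_k^\theta\lesssim R^\theta\le(1+K)(\Phi^{1-s}\delta^s)^\theta$. Since $\kappa'/q=2-s\theta\ge1$,
$$\mathbf{II}\lesssim\Lambda\,\Phi^{1+(1-s)\theta}\delta^{s\theta}(A/n)^{1-1/q}=\Lambda\,\delta^2(c_n/\delta)^{\kappa'/q}.$$

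If $\theta\le0$, then $q>2$ and $\sum_k\eta_k^\theta\lesssim(m+1)\delta^\theta$. Put $y:=A/(n\delta^\alpha)$. From $\delta\ge a_n$ and $\delta<2\eta_m$ we get $\sqrt y\le\delta/\Phi\le2^{2-m}$. Hence $(m+1)y^{1/2-1/q}\lesssim1$, and
$$\mathbf{II}\lesssim(K_q+\Phi)(m+1)\,\delta\,y^{1-1/q}\lesssim(K_q+\Phi)\,\delta\sqrt y\le\Lambda\,\delta^2(a_n/\delta)^{1+\alpha/2}.$$
This proves (S.3) in both cases. ∎

## S.6 Proof of Theorem 5.1

Constants may now depend on the parameters listed in the theorem. Let $e_1,\dots,e_n$ be independent random signs, independent of the data, and write $\|g\|_n^2:=\mathbb P_ng^2$ and $R_n(g):=n^{-1}\sum_ie_ig(Z_i)$. We use two standard facts.

- Symmetrization [17, Lemma 2.3.1]: $\|\Delta_n(\mathcal G)\|_2\le2\,\big\|\sup_{g\in\mathcal G}|R_n(g)|\big\|_2$.
- The sub-Gaussian maximal inequality [17, Lemmas 2.2.2 and 2.2.7]: given the data, for a finite set $\mathcal T$, the $L_2$-norm of $\max_{g\in\mathcal T}|R_n(g)|$ is at most $C\max_{g\in\mathcal T}\|g\|_n\sqrt{\log(1+|\mathcal T|)/n}$, with $C$ universal.

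Condition on the data. Let $Q$ give $X_i$ mass proportional to $L(Z_i)^2$, and put
$$\rho:=\|LF_\delta\|_n\vee\big(\|L\|_n\|F_\delta\|\big)=\|L\|_n\big(\|F_\delta\|_{2,Q}\vee\|F_\delta\|\big).$$
By (4), $\|g_f-g_{f'}\|_n\le\|L\|_n\|f-f'\|_{2,Q}$, and $\|g\|_n\le\rho$ on $\mathcal G_\delta$. By (VC), for each $j\ge1$ the class $\mathcal G_\delta$ has a $2^{1-j}\rho$-net in $\|\cdot\|_n$ with at most $\exp(A2^{\alpha j}j^\beta)$ elements.

Chain from $0$ through the first $J$ nets. The $j$th links have $\|\cdot\|_n$-norm at most $6\cdot2^{-j}\rho$, and there are at most $\exp(2A2^{\alpha j}j^\beta)$ of them. By Cauchy–Schwarz, the remainder contributes at most $2^{1-J}\rho$. The conditional $L_2$-norm of $\sup_{\mathcal G_\delta}|R_n|$ is therefore at most a constant times
$$\rho\,\Big\{2^{-J}+n^{-1/2}\sum_{j=1}^Jj^{\beta/2}2^{j(\alpha/2-1)}\Big\}.$$
With $J:=1+\lfloor(\log_2n)/(\alpha\vee2)\rfloor$, the braces are at most a constant times $r_n^{s-2}$ in each of the three cases.

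By (4), $\|\rho\|_2\le8(\sigma+\Phi)\|F_\delta\|\lesssim\delta^s$. Hence $\delta^{-2}\|\Delta_n(\mathcal G_\delta)\|_2\lesssim(r_n\delta)^{s-2}$. Applying (5) with $q=2$ and $t=D/r_n$ completes the proof. ∎
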